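\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\X{\mathfrak{X}}
\def\A{\mathfrak{A}}
\def\St{\mathfrak{S}}
\def\D{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A Characterization of the Germs that are Whitney Equisingular to their Tangent Cone.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,0)\subset(\C^n,0)$ be a reduced analytic germ of pure dimension $d$, with arbitrary tangent cone. We prove that its specialization $\X\to\C$ to the tangent cone is Whitney equisingular along the parameter axis $Y$ if and only if the canonical strata of $X$ satisfy an asymptotic form of Whitney's condition b). An equivalent criterion uses exceptional cones and polar multiplicities. Reduced tangent cones and the absence of exceptional cones, for the strata of each dimension, are sufficient exactly when $d\le2$ or $n\le4$. For surfaces this answers a question of Parusi\'nski and P\u aunescu. We also determine when the smooth part of $\X$ satisfies Whitney's conditions along $Y$, which extends a theorem of Giles Flores and corrects one of its two directions.
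\end{abstract}

\section{Introduction}

A germ of complex analytic singularity $(X,0)\subset(\C^n,0)$ degenerates to its tangent cone $C_{X,0}$ in a flat family $\X\to\C$, and the origins of the fibers form a line $Y\subset\X$. We say that $X$ is \emph{Whitney equisingular to its tangent cone} if $Y$ is a stratum of a Whitney stratification of $(\X,0)$. The purpose of this paper is to characterize the reduced equidimensional germs with this property.

L\^e and Teissier showed in \cite{LT2} that the limits of tangent hyperplanes to $X$ at $0$ are described, through projective duality, by finitely many subcones of $C_{X,0}$. These form the aur\'eole of $X$, and those which are not components of $C_{X,0}$ are called exceptional. For surfaces in $\C^3$ with reduced tangent cone, \cite{LT1} asserts that equisingularity with the tangent cone is equivalent to the absence of exceptional cones. Parusi\'nski and P\u aunescu \cite[\S4]{PP} found a counterexample with a non-isolated singularity. They asked whether the assertion holds when the singular locus is a union of smooth, pairwise non-tangent curves.

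In arbitrary dimension, Giles Flores \cite{Gi} posed the problem of finding conditions on the canonical Whitney strata of $X$ which ensure equisingularity, and treated the smooth part $\X^0$ of $\X$. His main theorem (\cite[Thm.~8.11]{Gi}, see also \cite[Thm.~7.1]{GT}) assumes that $C_{X,0}$ is reduced, and states that $(\X^0,Y)$ satisfies Whitney's conditions if and only if $X$ has no exceptional cones. For the other strata, he suggested starting from the assumption that their closures have reduced tangent cones and no exceptional cones.

We first settle the case of $\X^0$ with no hypothesis on the tangent cone. The pair $(\X^0,Y)$ satisfies Whitney's conditions if and only if $X$ has contact of order at least two with each cone of its aur\'eole (Theorem \ref{zero}). This contains the ``if'' part of the theorem of \cite{Gi}. The ``only if'' part turns out to be false, already for the surface $xy=z^4$ (Example \ref{A3}).

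Our main result, Theorem \ref{main}, solves the problem for all the strata. The germ $X$ is Whitney equisingular to its tangent cone if and only if its canonical strata satisfy condition b) asymptotically, for pairs of points which tend to $0$ together. It is also equivalent to ask that the strata have generically reduced tangent cones, no exceptional cones, and polar multiplicities which do not change on passing to the tangent cones. Finally, Theorem \ref{range} finds all the dimensions in which the assumption suggested in \cite{Gi} is enough. It is enough for curves, for surfaces in any $\C^n$, and for hypersurfaces of $\C^4$, and in no other case. In particular the question of \cite{PP} has a positive answer.

\section{Specialization to the tangent cone.}

Throughout, $(X,0)\subset(\C^n,0)$ is reduced and of pure dimension $d$, with $1\le d<n$, and is represented in a small ball $B$. The space $\X$ is the closure of
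\[\{(z,t): t\ne0,\ tz\in X\}\quad\text{in}\quad\{(z,t)\in\C^n\times\C: tz\in B\}.\]
It is isomorphic to $X\times\C^*$ over $t\neq0$, and it is invariant under the action $(z,t)\mapsto(\lambda z,t/\lambda)$ of $\C^*$. Its fiber $\X(0)$, as a complex space, is $C_{X,0}$ (see \cite[\S2]{Gi}). We put $Y=\{0\}\times\C$.

For an analytic set $W\subset\C^N$ of pure dimension, $W^0$ is its smooth part. Its conormal space $C(W)\subset W\times\check\P^{N-1}$ is the closure of the projectivized conormal bundle of $W^0$, and has pure dimension $N-1$. A \emph{conormal} of $W$ at a point $p$, smooth or not, is a nonzero covector whose class lies in the fiber of $C(W)$ over $p$. If $t\ne0$ and $x=tz$, the conormals of $\X$ at $(z,t)$ are the covectors
\begin{equation}\label{conormals}
a\cdot dz+b\,dt,\qquad a\text{ a conormal of $X$ at $x$},\qquad b=\frac{a\cdot z}{t}=\frac{a\cdot x}{t^2}.
\end{equation}

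Whitney stratifications are complex analytic and locally finite, with connected strata. The frontier condition is then automatic \cite{Ma}. By \cite[Ch.~VI, \S3]{Te3} there is a coarsest one, called canonical. It is obtained by removing from each skeleton, in decreasing order of dimension $j$, the points near which that skeleton is a $j$-dimensional manifold over which the higher strata satisfy Whitney's conditions. It is therefore compatible with local isomorphisms and with products by manifolds.

Let $X_j$ be the union of $\{0\}$ and of the canonical strata of $X$ of dimension at most $j$. We take $B$ so small that $X_0=\{0\}$. For $1\le j\le d$ put
\[S_j=X_j\setminus X_{j-1},\qquad A_j=\overline{S_j}.\]
Thus $A_d=X$, and each $A_j$ is empty or of pure dimension $j$. Conditions on an empty $A_j$ are vacuous. Let $\X_j$ and $\A_j$ be the specializations of $X_j$ and $A_j$, and let $\St_j=\X_j\setminus\X_{j-1}$. The sets $\St_1,\dots,\St_d$ form a partition of $\X\setminus Y$.

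\begin{definition}
A point $p\in\St_j$ is \emph{regular} if, near $p$, the set $\St_j$ is smooth, $t$ is a submersion on it, and the pairs $(\A_i^0,\St_j)$ with $i>j$ satisfy Whitney's conditions a) and b).
\end{definition}

Points with $t\ne0$ are regular. By condition a), the covector $dt$ is not a conormal of any $\A_i$ at a regular point.

\section{The aur\'eole and its orders of contact.}

Let $E_0C(X)\subset X\times\P^{n-1}\times\check\P^{n-1}$ be the blowup of $C(X)$ along the fiber over $0$. It is the closure of the set of triples $(x,[x],[a])$ with $x\ne0$ and $a$ conormal at $x$. Let $\D$ be its exceptional divisor. By \cite[Thm.~2.1.1]{LT2}, each irreducible component of $\D$ is the conormal variety of $\P V\subset\P^{n-1}$ for an irreducible cone $V\subset|C_{X,0}|$. These cones form the \emph{aur\'eole}. It contains the irreducible components of $|C_{X,0}|$, and its other members are the \emph{exceptional cones}.

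Let $\widetilde E$ be the normalization of $E_0C(X)$. An irreducible component $D$ of the preimage of $\D$ lies over the conormal variety of some $\P V$. Let $e_D$ be the order along $D$ of the maximal ideal of $(X,0)$. Let $k_D\le\infty$ be the order along $D$ of the ideal of $\P V$, pulled back by $[x]:\widetilde E\to\P^{n-1}$.

\begin{definition}
The \emph{order of contact} $c(V)$ of $X$ with a cone $V$ of its aur\'eole is the minimum of $1+k_D/e_D$ over the components $D$ associated with $V$.
\end{definition}

Along an arc transversal to $D$ at a general point, $\dist(x,V)$ is comparable to $|x|^{1+k_D/e_D}$.

\begin{lemma}\label{order}
Let $a$ be a local nowhere vanishing representative of $[a]$ on $\widetilde E$. The function $a\cdot x$ has order $e_D+k_D$ along $D$.
\end{lemma}

\begin{proof}
We work at a general point of $D$, in a chart $x=t(1,u)$. Write $a=(a_1,a')$, $e=e_D$, $k=k_D$ and $\psi=a\cdot x/t$. The identity $a\cdot dx=0$ becomes $\psi\,dt/t+a'\cdot du=0$. Choose local coordinates $(u',u'')$ on $\P^{n-1}$ such that $\P V=\{u''=0\}$. The identity then reads
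\begin{equation}\label{contact}
\psi\,\frac{dt}{t}+\xi'\cdot du'+\xi''\cdot du''=0 .
\end{equation}
The map $(u',[\xi''])$ is a local isomorphism from $D$ to the projectivized conormal bundle of $\P V$. So $\widetilde E$ has local coordinates $(w,u',w')$ with $t=w^e$, and on $D=\{w=0\}$ the vectors $\xi''$ and $\partial\xi''/\partial w'_l$ span the dual of the $u''$-space.

If $k=\infty$, then (\ref{contact}) gives $\psi=0$. Otherwise $u''=w^k\hat u$, with $\hat u\ne0$ on $D$. The coefficients of $dw$ and $dw'_l$ in (\ref{contact}) give
\[e\psi=-kw^k\,\xi''\cdot\hat u+O(w^{k+1}),\qquad \xi''\cdot\partial\hat u/\partial w'_l=0 .\]
If $\xi''\cdot\hat u$ vanished on $D$, differentiation would give $\hat u\cdot\partial\xi''/\partial w'_l=0$ on $D$ for all $l$, and hence $\hat u=0$ on $D$. So $\psi$ has order exactly $k$.
\end{proof}

\begin{lemma}\label{smoothpoint}
No exceptional cone contains a direction at which the complex space $\P C_{X,0}$ is smooth. If $C_{X,0}$ is generically reduced along its component $V$, then $c(V)\ge2$.
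\end{lemma}

\begin{proof}
The space $\P C_{X,0}$ is the divisor $t=0$ in the blowup of $X$ at $0$. Near a smooth point of this divisor, the blowup is a graph $u''=g(u',t)$ with $g(u',0)=0$. So only conormals of $\P C_{X,0}$ occur as limits there. Moreover $t$ divides $u''$, which gives $k_D\ge e_D$.
\end{proof}

\section{Whitney's conditions for the smooth part.}

\begin{theorem}\label{zero}
With no hypothesis on $C_{X,0}$, the following statements are equivalent:
\begin{enumerate}
\item $c(V)\ge2$ for every cone $V$ of the aur\'eole of $X$.
\item There is a constant $K$ such that $\dist(x,T_xX)\le K|x|^2$ for $x\in X^0$ near $0$, where $T_xX$ is seen as a vector subspace of $\C^n$.
\item $dt$ is not a conormal of $\X$ at any point $(v,0)$ with $v\ne0$.
\item $(\X^0,Y)$ satisfies condition a) at the origin.
\item $(\X^0,Y)$ satisfies conditions a) and b) at the origin.
\end{enumerate}
They hold if $C_{X,0}$ is generically reduced and $X$ has no exceptional cones. Whenever they hold, the aur\'eole of $(\X,0)$ consists of the cones $V\times\C$. Finally, $(\X,0)$ has no exceptional cones if and only if they hold and $X$ has no exceptional cones.
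\end{theorem}

\begin{proof}
Statement 2 says that $|a\cdot x|\le K|a||x|^2$ for all conormals of $X$. The space $\widetilde E$ is proper over $X$, and a meromorphic function on a normal space is locally bounded if and only if it has no polar divisor. So Lemma \ref{order} gives $1\Leftrightarrow2$.

If 2 holds, then (\ref{conormals}) gives
\[|b|\le K|z|^2|a|,\qquad |a\cdot z|\le K|t||z|^2|a|.\]
By continuity these inequalities hold for all conormals of $\X$ near $0$, and they imply 5. Clearly $5\Rightarrow4$. If 4 holds, $dt$ is not a conormal near the origin, and the action of $\C^*$ gives 3. If 3 holds, then by compactness $|b|\le K|a|$ for $|z|=1$ and $t$ small. Taking $t=|x|$ in (\ref{conormals}) gives 2. The sufficient condition follows from Lemma \ref{smoothpoint}.

Let $\D'$ be the exceptional divisor of $E_0C(\X)$, and assume 4. We claim that, for $v\ne0$, the point $([v:\lambda],[a:0])$ lies in $\D'$ if and only if $([v],[a])\in\D$. In one direction, put $x_m=t_mz_m$ along a sequence which defines the point. In the other we may assume $\lambda\neq0$. Given $x_m=\epsilon_mv_m$ with $\epsilon_m\to0$ and $v_m\to v$, take $t_m^2=\lambda\epsilon_m$ and $z_m=x_m/t_m$. Then $(z_m,t_m)\to0$ and $[z_m:t_m]=[v_m:\lambda]$, which proves the claim. The part of $\D'$ where $v=0$ embeds in the fiber of $C(X)$ over $0$. It has dimension at most $n-2$, so it contains no component of $\D'$. This determines the aur\'eole of $\X$.

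The same substitutions show, without assuming 4, that $|C_{\X,0}|=|C_{X,0}|\times\C$. If $\X$ has no exceptional cones, its conormals at $0$ therefore vanish on $Y$, which is 4. The last assertion follows.
\end{proof}

The equivalence $4\Leftrightarrow5$ is due to Giles Flores \cite[Prop.~6.1]{Gi}.

\begin{example}\label{A3}
The surface $xy=z^4$ has the reduced tangent cone $xy=0$. Along the arc $(\lambda s^2,\lambda^{-1}s^2,s)$ its tangent planes tend to $[\lambda^{-1}:\lambda:0]$, so the $z$-axis is an exceptional cone. On the other hand, $\X$ is defined by $F=xy-t^2z^4$, and on $\X$ we have
\[|\partial F/\partial t|=2|z|^2|xy|^{1/2}\le2|z|^2\max(|\partial F/\partial x|,|\partial F/\partial y|).\]
So $(\X^0,Y)$ satisfies a), and hence b). This contradicts the necessity statement of \cite[Lemma~6.4 and Thm.~8.11]{Gi}. The argument given there intersects the aur\'eole of $\X$ with $\{t=0\}$. Here the exceptional cone $\{x=y=0\}$ of $\X$ does not give a member of the aur\'eole of $\X(0)$.

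Theorem \ref{zero} also separates germs with the same non-reduced tangent cone. The curves $y^2=x^3$ and $y^2=x^5$ have orders of contact $3/2$ and $5/2$, so Whitney's conditions hold for the second one only.
\end{example}

\begin{lemma}\label{reduction}
The germ $X$ is Whitney equisingular to its tangent cone if and only if every point of $\X(0)\setminus\{0\}$ is regular.
\end{lemma}

\begin{proof}
If all these points are regular, the components of the $\St_j$ form a Whitney stratification of $\X\setminus Y$. The implication $3\Rightarrow5$ of Theorem \ref{zero}, applied to each $A_j$, gives Whitney's conditions along $Y$ at the origin. At the other points of $Y$ they follow from the product structure.

Conversely, suppose that $Y$ is a stratum of a Whitney stratification of $(\X,0)$. By condition a), $t$ is a submersion on all its strata near $0$. Hence $t$ is a submersion on the canonical strata of $\X$ near $0$ and, by the action of $\C^*$, along all of $\X(0)$. The canonical $(j+1)$-skeleton is therefore the closure of its part over $t\ne0$. So it coincides with $\X_j$ outside $Y$, and all points of $\X\setminus Y$ are regular.
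\end{proof}

\section{The asymptotic condition b).}

The following condition involves only the strata of $X$. Note that it includes the case $i=j$.

\begin{definition}\label{asymptotic}
The germ $X$ satisfies the \emph{asymptotic condition b)} if the following holds for all $1\le j\le i\le d$. Let $x_m\in S_i$ and $y_m\in S_j$ be sequences with $x_m\ne y_m$ and
\[y_m\to0,\qquad \frac{|x_m-y_m|}{|y_m|}\to0,\qquad \frac{y_m}{|y_m|}\to v\notin C_{X_{j-1},0}.\]
Then the angle between $x_m-y_m$ and $T_{x_m}S_i$ tends to $0$.
\end{definition}

After rescaling, this is a statement about secants contained in the fibers of $\X$. To pass from the fibers to the total space we use the next lemma. Its method, a dimension count in the blown up conormal space, comes from Teissier \cite[Ch.~V]{Te3} and Henry and Merle \cite{HM}. What matters here is that nothing is assumed about the component $\sigma$ of the conormals at points of $S$.

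\begin{lemma}\label{key}
Let $(W,0)\subset\C^r\times\C^q$ be reduced and of pure dimension less than $r+q$, where $q\geq1$. Denote the coordinates by $(u,s)$ and the covectors by $\xi\cdot du+\sigma\cdot ds$. Suppose that no component of $W$ lies in $S=\{u=0\}$, and that:
\begin{enumerate}
\item[(i)] $\xi\ne0$ for every conormal of $W$ at a point of $W\setminus S$;
\item[(ii)] $\xi\cdot u=o(|\xi||u|)$ for the conormals at points which tend to $0$ in a dense open subset of $W^0\setminus S$.
\end{enumerate}
Then $|\sigma|\le K|u||\xi|$ for all conormals near $0$, and $(W^0,S)$ satisfies a) and b) at $0$.
\end{lemma}

\begin{proof}
Let $Z^\circ$ be the set of points $((u,s),[u],[\xi])$, where $(\xi,\sigma)$ is a conormal at $(u,s)\in W^0\setminus S$. By (i), it is a manifold of dimension $r+q-1$ on which $s$ is a submersion. Its closure $Z\subset W\times\P^{r-1}\times\check\P^{r-1}$ is analytic, being the proper image of the graph of a meromorphic map on $C(W)$. We first show that the fiber of $Z$ over $0\in W$ has dimension at most $r-2$.

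Take a Whitney stratification of $W$ in which $W\cap\{s=0\}$ is a union of strata. By (i), every point of $Z$ with $u\ne0$ comes from a conormal of $W$. If it lies over a stratum $R\subset\{s=0\}$, then $\xi$ is conormal to $R$ in $\C^r$, by condition a). Let $Z^*$ be the union of the components of $Z\cap\{s=0\}$ on which $u\not\equiv0$. It follows that $\dim Z^*\le r-1$, and so $\dim (Z^*\cap\{u=0\})\le r-2$. It is therefore enough to prove that every point $\zeta\in Z$ over $0$ belongs to $Z^*$.

Choose an arc $(\Delta,0)\to(Z,\zeta)$ which sends $\Delta\setminus\{0\}$ into $Z^\circ$, and let $\gamma$ be its $s$-component. Let $Z_\gamma$ be the closure in $Z\times\Delta$ of
\[\{(\zeta',\theta):\zeta'\in Z^\circ,\ \theta\ne0,\ s(\zeta')=\gamma(\theta)\}.\]
It is analytic of pure dimension $r$ and contains $(\zeta,0)$. Let $D$ be a component of $Z_\gamma\cap\{\theta=0\}$ through this point, so that $\dim D=r-1$. If $u\not\equiv0$ on $D$, then $\zeta\in Z^*$.

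Suppose instead that $u\equiv0$ on $D$, so that $D\subset\P^{r-1}\times\check\P^{r-1}$. At a general point over $D$ of the normalization of $Z_\gamma$, choose coordinates $(w,w')$ with $\theta=w^e$. Write $u=w^k\hat u$ with $\hat u\ne0$, and represent $[\xi]$ by a nowhere vanishing $\xi$. Since $\xi\cdot du=-\sigma\cdot\gamma'(\theta)\,d\theta$ on a dense open set, we have $\xi\cdot\partial\hat u/\partial w'_l=0$ for all $l$. Hence $\xi\cdot d\hat u=0$ on $D$. By (ii), $\xi\cdot\hat u=0$ on $D$ as well. So $D$ lies in the conormal variety of its image in $\P^{r-1}$, which has dimension at most $r-2$. This contradiction proves the bound.

By semicontinuity, all fibers of $Z\cap\{u=0\}\to S$ near $0$ have dimension at most $r-2$. On the normalization $\widetilde Z$, every component of the divisor $\{u=0\}$ has dimension $r+q-2$, so $s$ has generic rank $q$ on it. Locally on $\widetilde Z$, write $u=\rho\hat u$, with $\hat u$ and $\xi$ nowhere vanishing. By (i), $\sigma$ is determined by $\xi$ and is holomorphic where $\rho\ne0$. At a general point of $\{\rho=0\}$ there are coordinates $(w,s,w')$ with $\rho=w^k$. The identity $\xi\cdot du+\sigma\cdot ds=0$ gives
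\[\sigma_l=-\rho\,\xi\cdot\partial\hat u/\partial s_l .\]
Thus $\sigma/\rho$ is holomorphic outside a set of codimension two, and hence everywhere. The inequality follows because $\widetilde Z\to W$ is proper. It gives a), and together with (ii) it gives b).
\end{proof}

\begin{proposition}\label{metric}
All points of $\X(0)\setminus\{0\}$ are regular if and only if $X$ satisfies the asymptotic condition b).
\end{proposition}

\begin{proof}
Suppose that all these points are regular. Given sequences as in Definition \ref{asymptotic}, put $t_m=|y_m|$. The points $p_m=(x_m/t_m,t_m)\in\St_i$ and $q_m=(y_m/t_m,t_m)\in\St_j$ tend to $(v,0)\in\St_j$. Pass to a subsequence along which the secants $p_mq_m$ tend to a line $l$ and the spaces $T_{p_m}\St_i$ tend to $\Pi$. By Whitney's conditions, or by smoothness if $i=j$, the space $\Pi$ contains $l$ and is transversal to $\ker dt$. The spaces $T_{x_m}S_i=T_{p_m}\St_i\cap\ker dt$ therefore tend to $\Pi\cap\ker dt$, which contains $l$.

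Conversely, assume the asymptotic condition and let $p=(v,0)\in\St_j$. Through the substitution $x=tz$, the condition gives the following for every $i\geq j$.
\begin{quote}
$(*)$ If $p_m\in\St_i$ and $q_m\in\St_j$ are distinct, tend to $p$, and have the same coordinate $t_m\ne0$, then the angle between the secant $p_mq_m$ and the tangent space at $p_m$ to the fiber of $\St_i$ tends to $0$.
\end{quote}

We first prove that $\St_j$ is smooth at $p$. Choose $p_m\to p$ in $\St_j\cap\{t\ne0\}$ such that the tangent spaces to the fibers have a limit $\Pi$. Let $\pi:\C^n\to\C^j$ be a general linear map. Then $\ker\pi\cap\Pi=0$, and $(\pi,t):(\St_j,p)\to\C^{j+1}$ is a finite map which is a local isomorphism at $p_m$ for large $m$. If its degree were greater than one, the fiber through $p_m$ would contain a second point $q_m$, with $q_m\to p$. The secants $p_mq_m$ would lie in $\ker\pi$, contrary to $(*)$. So $(\pi,t)$ has degree one and is an isomorphism. We can thus choose coordinates $(u,y,t)$ centered at $p$, with the same $t$, in which $\St_j=\{u=0\}$. Such a change of coordinates preserves $(*)$.

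We now prove Whitney's conditions by descending induction on $j$. Let $i>j$, and let $(\xi,\eta,\tau)$ be a conormal at a point $(u,y,t)\in\St_i$ which tends to $p$, with $t\neq0$. For any $y'\to0$, property $(*)$ gives
\[\xi\cdot u+\eta\cdot(y-y')=o\big(|(\xi,\eta)|\,|(u,y-y')|\big).\]
We use this with $y'=y$ and, when $\eta\ne0$, with $y'=y-|u|\overline\eta/|\eta|$. We obtain $\eta=o(|\xi|)$ and $\xi\cdot u=o(|\xi||u|)$. In particular $|\eta|\le|\xi|$ for all conormals of $\A_i$ near $p$, so a conormal with $\xi=0$ is a multiple of $dt$. A point of $\A_i$ near $p$ with $u\ne0$ lies in some $\St_k$ with $k>j$. It is regular by induction, so $dt$ is not a conormal there. Lemma \ref{key} therefore applies to $W=\A_i$ with $s=(y,t)$, and gives Whitney's conditions at $p$.
\end{proof}

\section{Limits of tangent hyperplanes and polar multiplicities.}

Let $A\subset\C^N$ be reduced of pure dimension $e$, with $1\le e<N$. Let $m_k(A,x)$ be the multiplicity at $x$ of its general local polar variety of codimension $k$. We put $m_k=0$ if $k\ge e$ or $x\notin A$, and write $M^*(A,x)=(m_0,m_1,\dots)$. We use three facts from \cite[Ch.~IV and V]{Te3}; see also \cite{HMS,GT}.
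\begin{enumerate}
\item[(P1)] $M^*(A,x)$ is an analytic invariant, is unchanged by products with a manifold, and is upper semicontinuous in $x$.
\item[(P2)] Let $S\subset A$ be smooth and nowhere dense. The pair $(A^0,S)$ satisfies a) and b) near $x\in S$ if and only if $M^*(A,\cdot)$ is constant on $S$ near $x$. In that case the fiber of $C(A)$ over $x$ has dimension at most $N-2-\dim S$.
\item[(P3)] Let $\D\subset\P^{N-1}\times\check\P^{N-1}$ be the exceptional divisor of $E_xC(A)$, and let $h,\check h$ be the hyperplane classes. Then $m_k(A,x)=\D\cdot h^{e-1-k}\check h^{N-1-e+k}$ for $k<e$.
\end{enumerate}

\begin{definition}
Let $W\subset\C^N\times\C$ be reduced of pure dimension $e+1$, with $1\le e<N$ and no component in a fiber of $t$. We call $W$ \emph{tame} at $p\in W(0)$ if the following holds near $p$. The fiber $W(0)$ is generically reduced, and for every conormal $(a,b)$ of $W$ at a point of $W(0)$, the covector $a$ is nonzero and is a conormal of $|W(0)|$ at that point.
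\end{definition}

The first two statements below are of a classical kind (compare \cite{HMS,LT2}). We prove them in the form we need.

\begin{lemma}\label{tame}
\begin{enumerate}
\item If $W$ is tame at $p=(v,0)$, then $M^*(W,p)=M^*(|W(0)|,v)$.
\item If $t$ is a submersion on the strata of a Whitney stratification of $(W,p)$, then $W$ is tame at $p$.
\item The space $\X$ is tame at all points of $\X(0)\setminus\{0\}$ if and only if $C_{X,0}$ is generically reduced and $X$ has no exceptional cones.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Forgetting $b$ defines a finite map from the divisor of $t$ on $C(W)$ to $C(|W(0)|)$. Both have pure dimension $N-1$. At a general point of $W(0)$, the space $W$ is smooth and $t$ is a submersion. So the divisor is generically reduced and the map is bimeromorphic.

Let $\D$ and $\D_0$ be the exceptional divisors of $E_pC(W)$ and $E_vC(|W(0)|)$. On $E_pC(W)$ the divisor of $t$ is $\D+H$, where $H$ is the preimage of the hyperplane $\{t=0\}\subset\P^N$. No component of $\D$ lies in $H$. Indeed, it would be the conormal variety of a subvariety of this hyperplane, and $dt$ would be a conormal at $p$. So forgetting $b$ gives a finite map $H\to E_vC(|W(0)|)$ which sends fundamental cycle to fundamental cycle. It pulls $\D_0,h,\check h$ back to $\D,h,\check h$. The projection formula gives
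\[\D\cdot h^{\alpha+1}\check h^\beta=\D\cdot H\cdot h^\alpha\check h^\beta=\D_0\cdot h^\alpha\check h^\beta\qquad(\alpha+\beta=N-2).\]
By (P3), the multiplicities $m_k$ agree for $k<e$. The fiber of $C(W)$ over $p$ is finite over that of $C(|W(0)|)$, so it has dimension at most $N-2$. Hence $m_e(W,p)=\D\cdot\check h^{N-1}=0$.

2) The open strata are dense in $W(0)$, so $W(0)$ is generically reduced. Condition a) gives $a\ne0$. If $R$ is a stratum which is not open, then by (P2) the part of $C(W)$ over $R\cap W(0)$ has dimension at most $(\dim R-1)+(N-1-\dim R)=N-2$. So the divisor $t=0$ of $C(W)$ is the closure of its part over the open strata, where $a$ is conormal to $W(0)$.

3) Both sides imply statement 3 of Theorem \ref{zero}, so we may assume it. By (\ref{conormals}), the pairs $([v],[a])$ given by the conormals $(a,b)$ of $\X$ at the points $(v,0)$ with $v\neq0$ are then exactly the points of the exceptional divisor of $E_0C(X)$. They all lie in the conormal variety of $\P|C_{X,0}|$ if and only if there are no exceptional cones.
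\end{proof}

\section{The Main Theorem}

\begin{theorem}\label{main}
For a reduced equidimensional germ $(X,0)$, the following statements are equivalent:
\begin{enumerate}
\item $X$ is Whitney equisingular to its tangent cone.
\item $X$ satisfies the asymptotic condition b).
\item Each $A_j$ has a generically reduced tangent cone and no exceptional cones, and
\[M^*(|C_{A_i,0}|,v)=M^*(A_i,y)\]
whenever $1\le j\le i$, $y$ lies in a connected component $S$ of $S_j$, and $v\in C_{\overline S,0}\setminus C_{X_{j-1},0}$.
\end{enumerate}
In that case $Y$ and the components of the $\St_j$ form a Whitney stratification of $\X$.
\end{theorem}

\begin{proof}
Proposition \ref{metric} and Lemma \ref{reduction}, with its proof, give $1\Leftrightarrow2$ and the last assertion.

$1\Rightarrow3$. Each $\A_i\setminus Y$ is a union of strata on which $t$ is a submersion. By parts 2 and 3 of Lemma \ref{tame}, it is tame, and $A_i$ has a generically reduced tangent cone and no exceptional cones. By (P2), $M^*(\A_i,\cdot)$ is locally constant on $\St_j$. By part 1 of Lemma \ref{tame}, its value at $(v,0)$ is $M^*(|C_{A_i,0}|,v)$. At nearby points $(z,t)$ with $tz\in S$, its value is $M^*(A_i,tz)=M^*(A_i,y)$.

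$3\Rightarrow1$. By Lemma \ref{tame}, each $\A_i$ is tame along $\A_i(0)\setminus\{0\}$ and has the same polar multiplicities there as $|C_{A_i,0}|$. Let $p=(v,0)\in\St_j$. The case $i=j$ of the hypothesis shows that $\A_j$ has multiplicity one at $p$. So $\St_j$ is smooth at $p$, and by tameness $t$ is a submersion on it. Near $p$ the set $\St_j\cap\{t\neq0\}$ is connected, so it lies over a single component $S$ of $S_j$. The hypothesis then says that each $M^*(\A_i,\cdot)$ is constant on $\St_j$ near $p$. By (P2) the point $p$ is regular, and Lemma \ref{reduction} applies.
\end{proof}

\begin{corollary}
Whitney equisingularity with the tangent cone is invariant under real $C^1$ diffeomorphisms of $(\C^n,0)$ which map one complex germ onto another. In particular, it holds for every germ which is $C^1$ equivalent to a complex cone.
\end{corollary}

\begin{proof}
A complex analytic set is smooth wherever it is a $C^1$ submanifold \cite[\S2]{Mi}, and Whitney's conditions are $C^1$ invariant. So such a diffeomorphism preserves the filtration $(X_j)$. Its differential at $0$ carries the tangent cones, and the limits of secants and of tangent spaces in Definition \ref{asymptotic}, to those of the image.
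\end{proof}

We now determine when the condition on polar multiplicities can be omitted, as the suggestion in \cite[\S9]{Gi} would require.

\begin{theorem}\label{range}
Suppose that each $A_j$ has a generically reduced tangent cone and no exceptional cones. Then $X$ is Whitney equisingular to its tangent cone in each of the following cases:
\begin{enumerate}
\item $d=1$;
\item $d=2$ and $C_{X,0}$ is reduced;
\item $d=3$ and $n=4$.
\end{enumerate}
For every other pair $(d,n)$, that is for $3\le d<n$ and $n\ge5$, there is a germ which is not Whitney equisingular to its tangent cone, although each $A_j$ has a reduced tangent cone and no exceptional cones.
\end{theorem}

\begin{proof}
The counterexamples are given in Example \ref{counter}. For the positive part, we must show that a point $p=(v,0)$ with $v\ne0$ is regular. We may assume that $v=(1,0,\dots,0)$. Put
\[W_j=\A_j\cap\{z_1=1\}\subset\C^{n-1}\times\C,\qquad W=W_d,\qquad T=W_1.\]
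We use coordinates $(u,t)$ and consider all sets as germs at $p$. The action of $\C^*$ identifies $\A_j\cap\{z_1\neq0\}$ with $W_j\times\C^*$, and this identification multiplies $t$ by a unit. So regularity can be checked on the $W_j$, and they are tame for $j\ge2$.

The curve $T$ is either empty, or smooth and transversal to $t=0$. This settles the case $d=1$. If $T\neq\emptyset$, we arrange that $T=\{u=0\}$ by a translation depending on $t$. Over $t\neq0$ the canonical strata of $X$ induce Whitney stratifications of the $W_j$. The function $t$ is a submersion on their strata, since $dt$ is not a conormal of any $W_j$ near $p$.

Fix a sequence $t_m\to0$ of nonzero numbers. Choose linear coordinates $u_i$ which are general for all the germs $(W_j(0),0)$ and $(W_j(t_m),0)$. By tameness,
\begin{equation}\label{generic}
\text{for $j\ge2$, no conormal of $W_j$ near $p$ is a combination of $du_1$ and $dt$.}
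\end{equation}
When $T\ne\emptyset$, it is enough to prove the termwise inequalities
\begin{equation}\label{goal}
M^*(|W_j(0)|,0)\le M^*(W_j(t_m),0)\qquad(j\ge2,\ m\text{ large}).
\end{equation}
Indeed, by Lemma \ref{tame} they say that $M^*(W_j,p)$ is at most the constant value of $M^*(W_j,\cdot)$ on $T\setminus\{p\}$. Then (P1) gives equality, and (P2) gives regularity.

\medskip
\emph{Surfaces.} The curve $W(0)$ is reduced, so $W$ is Cohen--Macaulay and $W\setminus\{p\}$ is connected \cite{Ha}. The finite map $\pi=(u_1,t):W\to\C^2$ has degree $m_0(W(0),0)$. Outside $T\cup\{p\}$ the surface $W$ is smooth, and $\pi$ is a local isomorphism by (\ref{generic}).

If $T=\emptyset$, then $\pi$ is a connected covering of a punctured ball of $\C^2$. So it has degree one, it is an isomorphism, and $p$ is regular.

If $T\ne\emptyset$, every component of $W$ contains $T$, for otherwise it would meet the others only at $p$. Over $\{u_1\ne0\}$ each component is a connected unramified covering. On its normalization $\pi$ therefore has the form $(s,t)\mapsto(s^k,t)$, so the component has only one point over each $(0,t)$. Thus $W\cap\{u_1=0\}=T$ and $m_0(W(t_m),0)=\deg\pi$. This proves (\ref{goal}).

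\medskip
\emph{Hypersurfaces of $\C^4$.} Let $G(u_1,u_2,u_3,t)$ be a reduced equation of $W$, and put $G_i=\partial G/\partial u_i$. We may assume that $W(0)$ is singular at $p$. We regard $G$ as a deformation of a reduced plane curve, with parameters $(u_1,t)$, and use three classical results.
\begin{itemize}
\item A family of reduced plane curves satisfies Whitney's conditions along a section if and only if the Milnor number $\mu$ is constant along it. The multiplicity is then constant too \cite{Te1,Te2,BS2}.
\item The intersection number of $G=0$ and $G_3=0$ at a point of one of the curves is $\mu+\nu-1$, where $\nu$ is the intersection number of the curve with the line $u_2=\mathrm{const}$ through the point \cite[Ch.~II]{Te1}.
\item If all the critical points of a small deformation of an isolated critical point have the same critical value, there is only one of them. This is the non-splitting theorem of Gabrielov, Lazzeri and L\^e; see \cite{Le}.
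\end{itemize}
The complete intersection surfaces $\{G_2=G_3=0\}$ and $\{G=G_3=0\}$ are finite and flat over the $(u_1,t)$-plane. They contain $W_2$ and $T$, which lie in $\Sing W$. As sets, write
\[\{G_2=G_3=0\}=W_2\cup\Gamma,\qquad\{G=G_3=0\}=W_2\cup P,\]
where $\Gamma$ and $P$ are the unions of the remaining components. We claim that
\begin{equation}\label{gamma}
\Gamma\cap W\subset T\cup\{p\}.
\end{equation}
Let $q\notin T\cup\{p\}$ be a point at which $G=G_2=G_3=0$. By (\ref{generic}), it is a singular point of $W$. We show that near $q$ the set $W_2$ is a section along which $\mu$ is constant. Conservation of the sum of the Milnor numbers then gives $q\notin\Gamma$.

If $t(q)\ne0$, then $q$ lies on a two-dimensional Whitney stratum, which is a section by (\ref{generic}). So $\mu$ is constant along it.

Suppose that $t(q)=0$. The part of $C(W(0))$ over $\Sing W(0)$ has dimension at most one. As the coordinates are general, no conormal of $W(0)$ at a point of $\Sing W(0)\setminus\{p\}$ vanishes on $\partial/\partial u_3$. The general points of $P$ are smooth points of $W$ whose conormal does vanish on $\partial/\partial u_3$. So tameness gives $q\notin P$, and $\{G=G_3=0\}$ coincides with $W_2$ near $q$. Since $W_2(0)$ is a generically reduced curve and $q\ne p$, the set $W_2$ is a section near $q$. By conservation of intersection numbers, $\mu+\nu-1$ is constant along it. Both $\mu$ and $\nu$ are upper semicontinuous, so $\mu$ is constant. This proves (\ref{gamma}).

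If $T=\emptyset$, then (\ref{gamma}) forces $\Gamma=\emptyset$, since otherwise $\Gamma\cap W$ would contain a curve. By non-splitting, $W_2$ has a single point over each value of $(u_1,t)$. It is thus a section with constant Milnor number, and $p$ is regular.

Now let $T\ne\emptyset$. On every branch of the cycle $\Gamma(t)$ we have $dG=G_1\,du_1$. Hence the intersection numbers at $u=0$ satisfy
\[(\Gamma(t)\cdot G)_0=(\Gamma(t)\cdot u_1)_0+(\Gamma(t)\cdot G_1)_0 .\]
By (\ref{gamma}), the left side is finite and independent of $t$. Both terms on the right are upper semicontinuous, so both are constant. This gives $\Gamma\cap\{u_1=0\}\subset T$. So all the critical points of $G(0,u_2,u_3,t)$ lie on its zero level, and by non-splitting the origin is the only one. Thus $W_2\cap\{u_1=0\}\subset T$, and the curves with $u_1=0$ have constant Milnor number and constant multiplicity along $T$.

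The number $\nu$ is at least this multiplicity, with equality at $t=0$. By semicontinuity it is also constant along $T$. Hence so is $\mu+\nu-1$, and $P\cap\{u_1=0\}\subset T$. It follows that
\[\nu,\qquad (W_2(t)\cdot u_1)_0,\qquad (P(t)\cdot u_1)_0\]
are independent of $t$. For $t=t_m$ with $m$ large, these numbers are $m_0(W(t),0)$, $m_0(W_2(t),0)$ and $m_1(W(t),0)$. For $t=0$ they are upper bounds for the corresponding multiplicities, since $P(0)$ contains the polar curve of $W(0)$. This proves (\ref{goal}).
\end{proof}

The tangent cone of a hypersurface is reduced as soon as it is generically reduced. That of a reduced curve is generically reduced exactly when the branches are smooth with distinct tangents. Theorems \ref{main} and \ref{range} therefore give the following, which answers the question of \cite[\S4]{PP}.

\begin{corollary}
A hypersurface germ in $\C^n$ with $n\le4$ is Whitney equisingular to its tangent cone if and only if each $A_j$ has a generically reduced tangent cone and no exceptional cones. For a surface in $\C^3$, this means that $C_{X,0}$ is reduced, that $X$ has no exceptional tangents, and that the branches of $\Sing X$ are smooth and pairwise non-tangent.
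\end{corollary}

\begin{example}\label{counter}
Let $Q_k$ denote a general homogeneous polynomial of degree $k$ in the variables $u$. Consider the two systems
\begin{align*}
\text{(I)}\quad &G=(xy-tz+Q_5,\ x^{15}+y^{10}+z^6+Q_{30}), &&u=(x,y,z,w),\\
\text{(II)}\quad &G=z^5+ty^6z+xy^7+Q_{15}, &&u=(x,y,z,w_1,\dots,w_r).
\end{align*}
In (II) we take $r\ge1$ and put $w=w_r$. These systems are obtained by adding variables to Henry's family of curves (see \cite{BG}) and to the family of Brian\c con and Speder \cite{BS1}. In the coordinates $(x_0,u)$, define $X$ by the polynomials $x_0^kG(u/x_0,x_0)$, where for each component of $G$ the exponent $k$ is its degree in $u$. Then $(d,n)=(3,5)$ in case (I), and $(d,n)=(r+3,r+4)$ in case (II). Linear embeddings in larger spaces give all the remaining pairs of Theorem \ref{range}.

\emph{The tangent cone.} The initial forms of the equations are the homogenizations of $G(u,0)$. By Bertini's theorem they define a complete intersection which is smooth outside the $x_0$-axis $L$. So they define $C_{X,0}$, which is reduced, and $X$ is a reduced complete intersection. The slice of $\X$ in the direction of $L$ is $W=\{G=0\}$. By Lemma \ref{smoothpoint} and its proof, $L$ is the only possible exceptional cone and the only possible tangent to $\Sing X$.

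\emph{The strata and their aur\'eoles.} Give $u$ the weights $(2,3,5,1)$ in case (I) and $(1,2,3,1,\dots,1)$ in case (II), and give $t$ weight $0$. At $t=0$, the parts of lowest weight of $G$ are, respectively,
\[G^\circ=(xy+c_1w^5,\ x^{15}+y^{10}+z^6+c_2w^{30}),\qquad G^\circ=z^5+xy^7+q(x,w_1,\dots,w_r).\]
Here the constants $c_1,c_2$ and the form $q$ of degree $15$ are general. We check that the Jacobian matrix of $G^\circ$ with respect to the variables other than $w$ has maximal rank on $\{G^\circ=0\}\setminus\{0\}$.

In case (I), $x=y=0$ forces $u=0$. Otherwise the rank drops only if $z=0$, $x^{15}=2\lambda$, $y^{10}=3\lambda$ and $c_2w^{30}=-5\lambda$ for some $\lambda\ne0$. The first equation then gives $108\,c_2^5=-5^5c_1^{30}$, which fails for general $c_1,c_2$. In case (II), a drop of rank gives $z=xy=0$. A general form has no nonzero root at which all its partial derivatives other than the last one vanish. We apply this to $q$ if $y=0$, and to $q|_{x=0}$ if $x=0$. In both cases $x=w_1=\dots=w_r=0$, and then $\partial G^\circ/\partial x=0$ gives $y=0$.

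Suppose that there were points $(u_m,t_m)\to0$ of $W$ with $u_m\neq0$, and linear forms $\ell_m\to w$, such that $d_uG$ and $d\ell_m$ are linearly dependent at these points. Rescale $u_m$ to the unit sphere by the weighted action. The rescaled functions tend to $G^\circ$ and $w$, and in the limit we contradict the previous paragraph. So near the origin the sets $W(t)\setminus\{0\}$ are smooth, and $dw$ is not a limit of their conormals. Thus $\Sing X=L$, and $L$ is not an exceptional cone. The only nonempty $A_j$ are $X$ and $L$, and both have a reduced tangent cone and no exceptional cones.

\emph{Failure of equisingularity.} In case (I), the multiplicity of $W(t)$ at $0$ is $12$ for $t=0$. For $t\ne0$ it is $10$, as one sees by eliminating $z$. By Lemma \ref{tame} and (P2), $X$ is not Whitney equisingular to its tangent cone. In case (II), a general plane section of $W(t)$ has the equation
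\[z^5+ty^6z+y^7(\alpha y+\beta z)+(\text{terms of degree }15)=0,\qquad\alpha\ne0 .\]
Its Newton polygon gives $\mu=28$ for $t=0$ and $\mu=26$ for $t\ne0$. Whitney's conditions along $\{u=0\}$ would make this number constant \cite{BS2}. So the conclusion is the same.
\end{example}

\section{Conclusion}

Whitney's conditions for $(\X^0,Y)$ measure the order of contact of $X$ with its aur\'eole, and they allow exceptional cones. Whitney equisingularity of the whole family excludes exceptional cones for every stratum, and the asymptotic condition b) characterizes it.

In Example \ref{counter}, the germs $X$ and $C_{X,0}$ have strata with the same tangent cones and the same aur\'eoles, and only the second is Whitney equisingular to its tangent cone. So for $d\ge3$ and $n\ge5$, no condition on these data alone can replace the criteria of Theorem \ref{main}.

\end{document}
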